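\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathcal C}\newcommand{\Q}{\mathcal Q}\newcommand{\J}{\mathcal J}
\newcommand{\N}{\mathcal N}\newcommand{\M}{\mathcal M}\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}\newcommand{\Y}{\mathcal Y}\newcommand{\Z}{\mathcal Z}
\newcommand{\F}{\mathcal F}\newcommand{\eps}{\varepsilon}\newcommand{\fa}{\mathfrak a}
\newcommand{\bk}{\mathbf k}\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\re}{Re}\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}
\numberwithin{equation}{section}
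\title{Scale-Invariant Stability of the Kolmogorov--Zakharov Spectrum\\ and the Role of Isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\maketitle

\begin{abstract}
We prove that the spectrum $f_M(\omega)=\omega^{-7/6}$ of the isotropic cubic wave kinetic equation is globally stable under every small relative perturbation: $|f_0-f_M|\le\eps f_M$ implies $|f(t)-f_M|\le C\eps f_M$ for all $t\ge0$. Nothing is assumed about the behavior of $f_0/f_M$ at zero or infinity, and small time-dependent forces are allowed. Without a force, it is enough that $\log(f_0/f_M)$ have small oscillation on each dyadic interval, so the data need not be close to any multiple of $f_M$.

We also obtain the optimal rate of convergence to a stationary solution. The weighted stability estimate of J.~Wang, known for $\delta<1/12$, is shown to hold for all $\delta<1/3$ and to fail for $\delta>1/3$. Finally, we show that isotropy cannot be removed: in $\mathbb R^3$, a smooth perturbation of size $\eps$ is forced to reach size $c\sqrt\eps$.

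The stability proofs rest on writing the collision integral as the linearized operator applied to a bounded cubic expression.
\end{abstract}

\tableofcontents

\section{Equation, spaces, and main results}

\subsection{Introduction}

The wave kinetic equation describes the mean spectrum of weakly nonlinear Schr\"odinger waves; see \cite{ZLF} for the physical theory and \cite{DH} for a derivation. For spectra that depend only on $\omega=|\bk|^2$, $\bk\in\mathbb R^3$, it reads
\begin{equation}\label{eq:PDE}
\partial_tf=\C(f)+\phi,\qquad f(0)=f_0,
\end{equation}
where $\phi$ is an external force and
\begin{equation}\label{eq:C}
\C(f)(\omega_1)=\iint\frac{\min_i\sqrt{\omega_i}}{\sqrt{\omega_1}}
\big[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2\big]\,d\omega_3\,d\omega_4 .
\end{equation}
Here $f_i=f(\omega_i)$, $\omega_2=\omega_3+\omega_4-\omega_1$, and all frequencies are positive. The Kolmogorov--Zakharov (KZ) spectrum $f_M=\omega^{-7/6}$ solves $\C(f_M)=0$ and carries a constant flux of mass to $\omega=0$.

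Balk and Zakharov \cite{BZ} reduced the linear stability of KZ spectra to the winding number of a Mellin symbol. For $f_M$, Escobedo, Mischler and Vel\'azquez analyzed this symbol, built the fundamental solution \cite{EMV1}, and obtained local singular solutions of the related Uehling--Uhlenbeck equation \cite{EMV2}. Collot, Dietert and Germain \cite{CDG} constructed forced stationary solutions near $f_M$. Costa, Krstulovic and Nazarenko \cite{CKN} study isotropic linear stability through the same symbol and by simulation.

The closest result is the global theorem of Wang \cite{Wang}. It concerns small data for which $f_0/f_M$ has limits at $0$ and at $\infty$, approached at the rates $\omega^{\delta}$ and $\omega^{-\delta}$, with $0<\delta<1/12$. The limits are essential to that proof, since they are the coefficients of its linear evolution.

We remove this hypothesis and work with $\norm{f/f_M-1}_\infty$, the norm invariant under the dilations that fix $f_M$. In this norm a direct Duhamel estimate loses a logarithm. We avoid the loss by using conservation of mass to write the unforced equation for $u=f/f_M$ as
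\[
\partial_tu=L\,\N(u),
\]
where $L$ is the linearized operator, $\N$ is cubic and bounded on $L^\infty$, and $\N'(1)$ is the identity. The problem then becomes one of maximal regularity in time. We also give a direct proof of the spectral facts that we need, so the numerically located zero used in \cite[Theorem~2.2]{Wang} plays no role.

\subsection{Norms for the solution and the force}

For $\delta>0$, the space $\Z_\delta$ of \cite{Wang} consists of the functions $vf_M$ such that, for some $v_0,v_\infty\in\mathbb R$,
\[
\norm{vf_M}_{\Z_\delta}:=|v_0|+|v_\infty|+\esssup_{\omega\le1}\omega^{-\delta}|v-v_0|
+\esssup_{\omega\ge1}\omega^{\delta}|v-v_\infty|<\infty .
\]
This norm is equivalent to the one used there. Forces are strongly measurable in $t$ with values in $L^\infty(I)$ for each compact $I\subset(0,\infty)$. We let $\norm\phi_\F$ be the infimum, over $\phi=\phi_1(\omega)+\phi_2(t,\omega)$, of
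\[
\big\|\omega^{3/2}\phi_1\big\|_\infty+\sup_{\omega<\omega'}\Big|\int_\omega^{\omega'}r^{1/2}\phi_1\,dr\Big|
+\sum_{j\in\mathbb Z}\sup_{t>0}\big\|\omega^{3/2}\phi_2(t)\big\|_{L^\infty(2^j,2^{j+1})}.
\]
This is finite if $\omega^{3/2}|\phi|\lesssim\min(\omega,1/\omega)^{\delta}$ for some $\delta>0$. It therefore covers the forces of \cite{CDG} and those forces of \cite{Wang} that are bounded in time.

\subsection{Solution class and the main results}

\begin{definition}[Integral solution]
As in \cite{Wang}, $f$ is an integral solution of \eqref{eq:PDE} if, for each compact $I\subset(0,\infty)$, the identity $f(t)=f_0+\int_0^t(\C(f)+\phi)\,ds$ holds with a Bochner integral in $L^\infty(I)$. The same definition applies to the other evolution equations below.
\end{definition}

\begin{theorem}[Global stability]\label{thm:main}
There are $\eps_0,\eps_1,C>0$ such that, if
$\eps:=\norm{f_0/f_M-1}_\infty+\norm\phi_\F\le\eps_0$,
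then \eqref{eq:PDE} has a global integral solution with
\begin{equation}\label{eq:main}
\sup_{t\ge0}\norm{f(t)/f_M-1}_\infty\le C\eps .
\end{equation}
It is the only integral solution with $|f/f_M-1|\le\eps_1$.
\end{theorem}

Without a force, the amplitude may be arbitrary provided that it varies slowly.

\begin{theorem}[Large, slowly varying amplitude]\label{thm:large}
There are $\eps_0,\eps_1,C>0$ with the following property. Let $\phi=0$ and $\eps\le\eps_0$. Suppose that $\alpha>0$ is locally Lipschitz and
\[
|\omega\alpha'(\omega)|\le\eps\alpha(\omega),\qquad |f_0/(\alpha f_M)-1|\le\eps .
\]
Define $\tau=\tau(t)$ by $t=\int_0^\tau\alpha(s^3)^{-2}ds$, and put
$\bar f(t,\omega)=\alpha(\max\{\omega,\tau^3\})f_M(\omega)$.
Then \eqref{eq:PDE} has a global integral solution with $|f/\bar f-1|\le C\eps$. It is the only one with $|f/\bar f-1|\le\eps_1$.
\end{theorem}

The hypothesis holds whenever $\log(f_0/f_M)$ has small oscillation on every interval $[\omega,2\omega]$: take for $\log\alpha$ a moving average. For example, $f_0=\omega^{-7/6+\mu}$ is allowed for small $\mu$ of either sign. Its solution is comparable to $t^{3\mu/(1-6\mu)}f_M$ near $\omega=0$.

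In the next two theorems, $f$ is the solution from Theorem~\ref{thm:main}.

\begin{theorem}[Convergence at the optimal rate]\label{thm:rate}
For $0<\delta<1/3$ there is $\eps_\delta>0$ such that the following holds. Let $\phi$ be independent of time, let $\C(f_*)+\phi=0$, and assume
\[
\norm{f_0/f_M-1}_\infty+\norm{f_*/f_M-1}_\infty+\norm\phi_\F\le\eps_\delta .
\]
Put $z=(f-f_*)/f_M$ and $z_0=z(0)$. Then
\begin{equation}\label{eq:rate}
|z(t,\omega)|\lesssim_\delta(t^3+\omega)^{-\delta}\big\|\omega^\delta z_0\big\|_\infty .
\end{equation}
If $|z_0|\sim\omega^{-\delta}$ for large $\omega$, then $\norm{z(t)}_\infty\sim t^{-3\delta}$ for large $t$. Moreover, $\norm{z(t)}_\infty\to0$ if and only if $z_0(\omega)\to0$ as $\omega\to\infty$.
\end{theorem}

Such stationary solutions exist whenever $\norm\phi_\F$ is small. Remark~\ref{rem:rate} explains this and compares \eqref{eq:rate} with the rate in \cite{Wang}.

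\begin{theorem}[The range of $\delta$]\label{thm:range}
Let $\phi=0$, $0<\delta<1/3$, and $\eps:=\norm{f_0/f_M-1}_\infty\le\eps_\delta$.
\begin{enumerate}
\item[(i)] For each $t>0$ there is $a_0(t)$ with $|f(t,\omega)/f_M-a_0(t)|\lesssim_\delta\eps(\omega/t^3)^\delta$.
\item[(ii)] If $f_0\in\Z_\delta$, then $\sup_t\norm{f(t)-f_M}_{\Z_\delta}\lesssim_\delta\norm{f_0-f_M}_{\Z_\delta}$.
\end{enumerate}
For $\delta>1/3$, the estimate in \textup{(ii)} fails on every neighborhood of $f_M$ in $\Z_\delta$.
\end{theorem}

Part (ii) contains the estimate of \cite[Theorem~1.3]{Wang}. Part (i) says that the KZ asymptotics at zero appear instantly.

One would like \eqref{eq:main} to hold without symmetry. With $\omega_i=|\bk_i|^2$, the full equation is
\begin{equation}\label{eq:3D}
\partial_tf_1=\frac1{\pi^2}\int\delta(\bk_1+\bk_2-\bk_3-\bk_4)\,\delta(\omega_1+\omega_2-\omega_3-\omega_4)
\big[(f_1+f_2)f_3f_4-(f_3+f_4)f_1f_2\big]\,d\bk_2\,d\bk_3\,d\bk_4 .
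\end{equation}
For radial $f$ it reduces to \eqref{eq:PDE} with $\phi=0$. The estimate turns out to be false for \eqref{eq:3D}.

\begin{theorem}[Failure without isotropy]\label{thm:3D}
There are $v_0\in C_c^\infty(\mathbb R^3\setminus\{0\})$ and $c>0$ such that, for all small $\eps>0$, every integral solution of \eqref{eq:3D} on $[0,\log(1/\eps)]$ with $f(0)=(1+\eps v_0)f_M$ satisfies
\[
\sup_t\norm{f(t)/f_M-1}_{L^\infty(\mathbb R^3)}\ge c\sqrt\eps .
\]
\end{theorem}

Theorem~\ref{thm:3D} does not show that solutions leave a fixed neighborhood of $f_M$. We also do not treat $\delta=1/3$, data with large dyadic oscillation, or the forces unbounded in time that \cite{Wang} admits. The dual cascade scenario of \cite[Section~1.3]{CDG} for arbitrary data remains open.

\subsection{Organization and notation}

Section~\ref{sec:flux} puts the collision integral in flux form. Section~\ref{sec:symbol} studies the symbol and constructs $\N$, and Section~\ref{sec:linear} proves the linear estimates. Theorems~\ref{thm:main} and~\ref{thm:large} are proved in Section~\ref{sec:contraction}, Theorems~\ref{thm:rate} and~\ref{thm:range} in Section~\ref{sec:convergence}, and Theorem~\ref{thm:3D} in Section~\ref{sec:3D}.

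Inequalities and limits in $\omega$ are understood up to null sets. We write $A\lesssim B$ for $A\le CB$, and $(x)_n=x(x+1)\cdots(x+n-1)$. Throughout,
\[
u=f/f_M,\quad\zeta=\omega^{1/3},\quad D=\omega\partial_\omega,\quad
\Theta=\omega^{3/2}\phi,\quad\Q(u)=\omega^{3/2}\C(f_Mu),
\]
so that \eqref{eq:PDE} becomes $\zeta\partial_tu=\Q(u)+\Theta$.

\section{The collision integral and its flux}\label{sec:flux}

We call an operator $v\mapsto cv(\omega)+\int m(r)v(r\omega)\,dr/r$ \emph{admissible} if $\int|m|r^\sigma dr/r<\infty$ for all $\sigma\in(-\frac13,\frac43)$. We denote it by $\Xi(D)$, where $\Xi(s)=c+\int m(r)r^s\,dr/r$ is its symbol. It preserves any bound by a sum or minimum of powers $\omega^\sigma$ with $\sigma$ in this interval.

A trilinear map $\mathcal G(u_1,u_2,u_3)(\omega)=\int\prod_iu_i(r_i\omega)\,d\mu(r)$, with $\mu$ a symmetric signed measure on $(0,\infty)^3$, is called \emph{local} if
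\begin{equation}\label{eq:moments}
\int\max_i\max(r_i,r_i^{-1})^{\beta}\,d|\mu|<\infty\quad(\beta<\tfrac16),\qquad
\int(r_1r_2)^{\delta/2}\,d|\mu|<\infty\quad(0\le\delta<\tfrac13).
\end{equation}
We write $\mathcal G(u)=\mathcal G(u,u,u)$. An admissible operator composed with a local map is local. The first condition gives
\begin{equation}\label{eq:weighted}
|\mathcal G(u_1,u_2,u_3)|\lesssim W_1W_2W_3
\quad\text{if } |u_i|\le W_i\text{ and } W_i(r\omega)\le\max(r,r^{-1})^{1/20}W_i(\omega).
\end{equation}

The measure $\min_i\sqrt{\omega_i}\,(\omega_1\omega_2\omega_3)^{-7/6}d\omega_1d\omega_2d\omega_3$ on the cone $\omega_1+\omega_2=\omega_3+\omega_4$ is dilation invariant. It is therefore the product of $d\lambda/\lambda$ along rays and a measure $\nu$ on the set of rays. Ordering the frequencies divides the cone into eight sectors. In each sector we represent a ray by the point whose frequencies, in increasing order, are
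\[
xy<x<1<1+x-xy,\qquad 0<x,y<1 .
\]
Then
\begin{equation}\label{eq:nu}
d\nu=x^{3/2}y^{1/2}(\omega_1\omega_2\omega_3)^{-7/6}\,dx\,dy\le x^{1/6}y^{1/3}\,\frac{dx\,dy}{xy}.
\end{equation}
In each of the four monomials of \eqref{eq:C}, relabel the frequencies so that the three carrying $f$ have indices $1,2,3$. This is Zakharov's transformation \cite{ZLF}. With $(\varsigma_j)=(-1,-1,1,1)$ and $\Pi(\lambda)=\prod_{i\le3}u(\lambda\omega_i)$, it gives the first formula below, and we take the second as a definition:
\begin{equation}\label{eq:QJ}
\Q(u)(\omega)=\int\sum_{j=1}^4\varsigma_j\,\Pi(\omega/\omega_j)\,d\nu,\qquad
\J(u)(\omega)=\int\sum_{j=1}^4\varsigma_j\int_{\omega/\omega_1}^{\omega/\omega_j}\Pi(\lambda)\frac{d\lambda}\lambda\,d\nu .
\end{equation}
The quantity $-\J$ is the mass flux, as in \cite[Section~4]{CDG}. We use the same letters for the symmetric trilinear forms.

\begin{lemma}\label{lem:local}
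The maps $\Q$ and $\J$ are local, $\Q(1)=0$, and $D\J=\Q$.
\end{lemma}

\begin{proof}
The two identities follow from $\sum\varsigma_j=0$. In \eqref{eq:QJ}, each $r_i$ lies between $\omega_i/\omega_{\max}$ and $\omega_i/\omega_{\min}$, where $\omega_{\min}=xy$ and $\omega_{\max}\le2$. The $\lambda$ integral costs a factor $\log(2/xy)$. Hence \eqref{eq:nu} gives the first condition in \eqref{eq:moments}.

For the second, suppose first that $\omega_4\ge1$. Then $r_ir_{i'}\le2x^{-1}y^{-2}$ for $i\ne i'$, and \eqref{eq:nu} suffices. If $\omega_4<1$, we have $r_ir_{i'}\le4(xy)^{-2}$ and the better bound $d\nu\le x^{4/3}y^{1/3}dx\,dy/(xy)$.
\end{proof}

\section{The symbol of the linearized operator}\label{sec:symbol}

Let $A=3\Q(1,1,\cdot)$ and $L=\zeta^{-1}A$. By \eqref{eq:QJ}, $A=\Phi(D)$ with
\begin{equation}\label{eq:Phi}
\Phi(s)=\int\sum_{i\le3}\sum_{j\le4}\varsigma_j(\omega_i/\omega_j)^s\,d\nu,\qquad|\re s|<\tfrac16 .
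\end{equation}
The terms $i=j$ contribute $-\fa$, where $\fa>0$ is the total mass of $\nu$. The other terms come from an integrable kernel. The zeros of $\Phi$ were studied in \cite{EMV1}; see also \cite{CDG,CKN}. The proof below needs the value of only one Gamma quotient.

\begin{proposition}\label{prop:symbol}
The operator $A$ is admissible. The only zero of $\Phi$ in $-\frac13<\re s<\frac43$ is a simple zero at $0$. There is $\sigma_0\in(-\frac13,-\frac14)$ with $\sup_\xi\re\Phi(\sigma_0+i\xi)<0$.
\end{proposition}

\begin{proof}
\textbf{Step 1: the kernel.}
Write $\min_i\sqrt{\omega_i}=\int_0^{\omega_{\min}}dq/(2\sqrt q)$ and linearize \eqref{eq:C} at $\omega_1=1$. This gives
\[
Av(1)=-\fa v(1)+\int_0^\infty K(r)r^{-7/6}v(r)\,dr,\qquad
K(r)=\int_0^{\min(1,r)}(K_q'+K_q'')\frac{dq}{2\sqrt q}.
\]
With $h=|r-1|$, the contributions of $\omega_2=r$, and of $\omega_3=r$ or $\omega_4=r$, are respectively
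\begin{align*}
K'_q&=\int_q^{1+r-q}\big[f_M(x)f_M(1+r-x)-2f_M(x)\big]dx,\\
K''_q&=2\int_q^\infty\big[f_M(x)f_M(x+h)+\operatorname{sgn}(r-1)\big(f_M(x)-f_M(x+h)\big)\big]dx .
\end{align*}
Put
\[
b=\frac{6\,\Gamma(5/6)\Gamma(4/3)}{\Gamma(7/6)}=6.51910\ldots,\qquad b_\pm=(2\pm\sqrt3)\,b .
\]
The Beta function satisfies $B(-\frac16,\frac43)=-b$ and, by the reflection formula, $B(-\frac16,-\frac16)=-\sqrt3\,b$. Thus, for $r<1$ and with fp denoting the finite part at $0$,
\begin{equation}\label{eq:Kq}
\begin{aligned}
K'_q&=-\sqrt3\,b(1+r)^{-4/3}-2\,\mathrm{fp}\!\int_0^q\frac{x^{-7/6}\,dx}{(1+r-x)^{7/6}}+12\big[(1+r-q)^{-1/6}-q^{-1/6}\big],\\
K''_q&=-2b(1-r)^{-4/3}-2\,\mathrm{fp}\!\int_0^q\frac{x^{-7/6}\,dx}{(1-r+x)^{7/6}}+12\big[(1-r+q)^{-1/6}-q^{-1/6}\big].
\end{aligned}
\end{equation}
The square brackets come from the terms linear in $f_M$. For $r>1$ they become $[(r+1-q)^{-1/6}-q^{-1/6}]$ and $[q^{-1/6}-(r-1+q)^{-1/6}]$. By symmetry and homogeneity, the quadratic part of $K$ at $r>1$ is $r^{-5/6}$ times its value at $1/r$.

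Expand by the binomial series and integrate each term as a Beta integral. We use the notation
\[
P_n=\frac{(7/6)_n}{(5/6)_n},\quad R_n=\frac{(7/6)_n}{(4/3)_n},\quad
\gamma_n=\frac{(4/3)_n}{n!},\quad\ell_n=24\frac{(1/6)_n}{(3/2)_n},\quad e_n=24P_n+12R_n .
\]
The three parts of \eqref{eq:Kq} produce the coefficients $b_\pm\gamma_n$, $e_n$ and $\ell_n$, in that order. The term $e_0r^{1/3}$ of $K$ cancels against the terms $q^{-1/6}$. For $0<r<1$ we obtain
\begin{align*}
k_-(r)&:=r^{-1/6}K(r)=-\alpha_1r^{1/3}-\alpha_2r^{4/3}+\sum_{n=2,4,\dots}G_n^-,\\
k_+(r)&:=r^{1/6}K(1/r)=\sum_{n=0,2,\dots}G_n^+,
\end{align*}
where $\alpha_1=b_+-24=0.3296\ldots$, $\alpha_2=\frac43b_-=2.3290\ldots$, and
\begin{align*}
G_n^-&=e_nr^{n+1/6}-(b_+\gamma_n-\ell_n)r^{n+1/3}-b_-\gamma_{n+1}r^{n+4/3},\\
G_n^+&=(e_n-\ell_{n+1})r^{n+4/3}-b_+\gamma_nr^{n+3/2}-b_-\gamma_{n+1}r^{n+5/2}.
\end{align*}
The kernel is integrable near $r=1$ by Lemma~\ref{lem:local}. The leading powers of $k_\pm$ now show that $A$ is admissible. They also show that $\widetilde\Phi(s)=\Phi(s)+\alpha_1/(s+\frac13)$ is holomorphic for $|\re s|<\frac43$. By the Riemann--Lebesgue lemma, $\Phi\to-\fa$ as $|\im s|\to\infty$, uniformly in closed substrips.

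\smallskip\noindent\textbf{Step 2: positivity.}
Call $G=c_0r^{\beta_0}-\sum_ic_ir^{\beta_i}$ a \emph{block} if $\beta_i>\beta_0$, $c_i\ge0$, and its \emph{surplus} $m=c_0-\sum c_i$ is nonnegative. A block is nonnegative on $(0,1)$, so an integrable sum of blocks can be integrated block by block. Write $G[F]$ for the result of replacing each $r^\beta$ by $F(\beta)$. If $F$ is positive and decreasing, then
\begin{equation}\label{eq:block}
G[F]\ge mF(\beta_0)\ge0 .
\end{equation}
We claim that, for every $n\ge0$,
\begin{equation}\label{eq:coeff}
b_+\gamma_n+b_-\gamma_{n+1}\le24P_n+\tfrac72R_n,\qquad\ell_{n+1}\le\tfrac83R_n .
\end{equation}
The second inequality holds because $\ell_{n+1}=\frac83(7/6)_n/(5/2)_n$. For the first, $\gamma_n/P_n\to6/b$, and taking successive quotients gives
\[
24P_n=4b\gamma_n\prod_{j\ge n}\Big(1-\frac{1/18}{(j+1)(j+7/6)}\Big)\ge4b\gamma_n\Big(1-\frac1{9(n+1)}\Big).
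\]
Also $b_+\gamma_n+b_-\gamma_{n+1}=\gamma_n\big(4b+\frac{b_-}{3(n+1)}\big)$. Since $\frac{4b}9+\frac{b_-}3<\frac72$ and $\frac{\gamma_n}{n+1}=\frac{(4/3)_n}{(2)_n}\le R_n$, the claim follows. Hence every $G_n^\pm$ is a block. To three decimals,
\begin{align*}
G_0^+&=33.333\,r^{4/3}-24.330\,r^{3/2}-2.329\,r^{5/2}&&(m>6.6),\\
G_2^-&=49.459\,r^{13/6}-36.602\,r^{7/3}-3.019\,r^{10/3}&&(m>9.8),\\
G_2^+&=48.689\,r^{10/3}-37.846\,r^{7/2}-3.019\,r^{9/2}.
\end{align*}
In this notation, $\Phi(s)=-\fa+k_+[\frac1{\beta-s}]+k_-[\frac1{\beta+s}]$.

\smallskip\noindent\textbf{Step 3: $\Phi(0)=\Phi(-1)=0$.}
In a sector, each term of \eqref{eq:Phi} has the form $x^{p(s)}y^{p'(s)}F_s(x,y)\,dx\,dy/(xy)$. Here $p,p'$ are affine, and $F_s$ is smooth on $[0,1]^2$ and entire in $s$. Taylor expansion continues its integral meromorphically, as a finite part, with poles only where $p$ or $p'$ is an integer.

At an integer $s$ we have $p\in\{\frac16,\frac13\}+\mathbb Z$ and $p'\in\{\frac13,\frac12\}+\mathbb Z$. So there is no pole, and $\Phi(s)$ is the finite part of \eqref{eq:Phi}. At $s=0$ and $s=-1$ the integrand vanishes, because $\sum\varsigma_j=\sum\varsigma_j\omega_j=0$.

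\smallskip\noindent\textbf{Step 4: the left line.}
We use $\re\frac1{p+i\xi}-\frac1p=-\frac{\xi^2}{p(p^2+\xi^2)}$ and \eqref{eq:block}. Keeping only $G_0^+$, $G_2^-$ and the term $\alpha_2$, we find
\[
\re\widetilde\Phi(-\tfrac13+i\xi)-\widetilde\Phi(-\tfrac13)
\le-\frac{\xi^2}{1+\xi^2}\Big(6.6\big(\tfrac35\big)^3+9.8\big(\tfrac6{11}\big)^3-\alpha_2\Big)\le0 .
\]
By Step 3, $\widetilde\Phi(0)=3\alpha_1$ and $\widetilde\Phi(-1)=-\frac32\alpha_1$. Interpolation gives $\widetilde\Phi(-\frac13)=\frac32\alpha_1-\frac29\Delta$, where $\Delta$ is the second divided difference at $0,-\frac13,-1$:
\[
\Delta=k_+\Big[\frac1{\beta(\beta+\frac13)(\beta+1)}\Big]
+(k_-+\alpha_1r^{1/3})\Big[\frac1{\beta(\beta-\frac13)(\beta-1)}\Big].
\]
The terms $G_0^+$, $G_2^+$, $G_2^-$ and $-\alpha_2r^{4/3}$ contribute at least $2.79$, $0.26$, $4.66$ and $-5.25$. The other blocks contribute nonnegative amounts. Thus $\Delta\ge2.46$ and $\widetilde\Phi(-\frac13)<-0.05$.

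By uniform continuity, $\re\widetilde\Phi\le-0.04$ on a line $\re s=\sigma_0$ slightly to the right of $-\frac13$, and on all lines in between. On these lines $\re\Phi\le\re\widetilde\Phi$.

\smallskip\noindent\textbf{Step 5: counting zeros.}
Let $s=\sigma+i\xi$ with $\frac12\le\sigma<\frac43$ and $\xi>0$. Since $\Phi(0)=0$,
\begin{equation}\label{eq:Im}
\frac1\xi\im\frac{\Phi(s)}s=k_+\Big[\frac1{\beta|\beta-s|^2}\Big]+k_-\Big[\frac1{\beta|\beta+s|^2}\Big].
\end{equation}
By \eqref{eq:block}, this is at least $(\frac34\cdot6.6-3\alpha_1-\frac34\alpha_2)/(\frac{25}{36}+\xi^2)>0$. Take $\sigma$ with $\Phi(\sigma)\ne0$. As $\xi$ runs from $0$ to $\infty$, the argument of $\Phi/s$ starts at $0$ or $\pi$, stays in $(0,\pi)$, and tends to $\pi/2$. So $\arg\Phi$ increases by at most $2\pi$ along the whole line. Its net change along the lines of Step 4 is zero. By the argument principle, there is at most one zero between them, counted with multiplicity.
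\end{proof}

Because $\Phi(0)=0$, the symbols $\Phi(s)/s$ and $\Psi(s)=(1+1/s)\Phi(s)$ are admissible. The function $\Psi$ has no zero in the strip and tends to $-\fa$. The Wiener--Gelfand lemma \cite{GRS} states that an element of $\mathbb C\delta_1\oplus L^1((r^\sigma+r^{\sigma'})dr/r)$ is invertible if its symbol does not vanish on the closed strip $\sigma\le\re s\le\sigma'$ or at infinity. Hence $\Psi(D)^{-1}$ is admissible.

\begin{lemma}\label{lem:N}
\textup{(i)} Among functions bounded by sums of powers $\omega^\sigma$, $-\frac13<\sigma<\frac43$, the solutions of $Aw=F$ are the functions $w=\Psi(D)^{-1}(F+J)$ with $DJ=F$. In particular, they differ by constants.

\textup{(ii)} The map $\N=\Psi(D)^{-1}(\Q+\J)$ is local, and
\begin{equation}\label{eq:N}
\Q=A\N,\qquad\N(1+v)=\tfrac13+v+\M(v),\qquad\M(v):=3\N(1,v,v)+\N(v).
\end{equation}
\end{lemma}

\begin{proof}
We have $A\Psi(D)^{-1}=1-(D+1)^{-1}$, where $(D+1)^{-1}v=\int_0^1v(r\omega)\,dr$. This sends $F+J=(D+1)J$ to $F$. Conversely, if $Aw=F$, then $J=(\Phi/s)(D)w$ satisfies $DJ=F$ and $\Psi(D)w=F+J$. This proves (i), and $\Q=A\N$ follows.

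The operator $3(\Q+\J)(1,1,\cdot)$ has symbol $\Phi+\Phi/s=\Psi$. Hence $3\N(1,1,v)=v$, which gives the expansion.
\end{proof}

\section{The linear evolution}\label{sec:linear}

\subsection{The resolvent and the solution operator}

Let $H=L^2(\omega^{-2\sigma_0-1}d\omega)$. By Plancherel's theorem and Proposition~\ref{prop:symbol}, $A$ is bounded on $H$ and
\begin{equation}\label{eq:coercive}
\re\langle Av,v\rangle_H\le-c\norm v_H^2 .
\end{equation}
So the numerical range of $-A$ lies in a sector $|\arg|\le\vartheta_0<\pi/2$. Fix $\vartheta\in(\pi/2,\pi-\vartheta_0)$.

\begin{lemma}\label{lem:resolvent}
Let $0\le p,q<\frac13$, $|\lambda|=1$, $|\arg\lambda|\le\vartheta$, and $|g|\le\omega^{-p}+\omega^q$. Then $(\lambda\zeta-A)v=\zeta g$ has a unique solution $v=\mathcal R(\lambda)g$ that is $O((1+\omega)^q)$. The bound is uniform in $\lambda$ and $g$.
\end{lemma}

\begin{proof}
On $\{v\in H:\zeta v\in H\}$, the operator $\lambda\zeta-A$ and its adjoint have quadratic forms of modulus $\gtrsim\norm v_H^2$. Hence $\lambda\zeta-A$ is uniformly invertible on $H$.

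For uniqueness we may assume $q>0$. If $\lambda\zeta v=Av$ and $|v|\lesssim(1+\omega)^q$, using the equation twice gives $|v|\lesssim(1+\omega)^{q-2/3}$. Then $v,\zeta v\in H$, so $v=0$.

For existence, fix $R$ large and solve $v_1=\lambda^{-1}\mathbf1_{\omega>R}(g+\zeta^{-1}Av_1)$ by contraction in $\omega^qL^\infty$. Since $|v_1|\lesssim\omega^{1/3}$, it remains to solve
\[
(\lambda\zeta-A)v_2=F:=\mathbf1_{\omega<R}(\zeta g+Av_1),\qquad|F|\lesssim\omega^{1/3-p}\mathbf1_{\omega<R}.
\]
Let $v_2$ be the solution in $H$. Split $A=-\fa+A'+A''$, where $A'$ has small norm on both $H$ and $\omega^{\sigma_0}L^\infty$, and $A''$ has a bounded kernel with compact support. Then $A''$ maps $H$ into $\omega^{\sigma_0}L^\infty$. As $|\lambda\zeta+\fa|\gtrsim1$, the Neumann series for $v_2=(\lambda\zeta+\fa-A')^{-1}(F+A''v_2)$ converges in both spaces. Thus $|v_2|\lesssim\omega^{\sigma_0}$.

It follows that $Av_2=\lambda\zeta v_2-F$ is $O(\omega^{\sigma_0})$ at infinity and decays like a positive power at zero. So $Av_2$ and its primitives for $D$ are bounded. Lemma~\ref{lem:N}(i) shows that $v_2$ is bounded, uniformly in $\lambda$ and $g$.
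\end{proof}

By dilation, $\mathcal R(\lambda)$ exists for all $\lambda\ne0$ in the sector. For $|\lambda|\ge1$ and $g$ as in the lemma,
\begin{equation}\label{eq:Rlarge}
|\lambda\mathcal R(\lambda)g|\lesssim|\lambda|^{3p}(1+|\lambda|^3\omega)^q .
\end{equation}
Uniqueness gives the resolvent identity, so $\mathcal R$ is holomorphic. Let $\Gamma$ be the boundary of $\{|\lambda|>1,\ |\arg\lambda|<\vartheta\}$, oriented upward, and define
\[
S(t)=\frac1{2\pi i}\int_{\Gamma/t}e^{\lambda t}\mathcal R(\lambda)\,d\lambda .
\]

\begin{lemma}\label{lem:S}
We have $S'=LS$ and $S(t)1=1$. If $0\le p,q<\frac13$ and $|g|\le(t^3/\omega)^p+(\omega/t^3)^q$, then
\[
|S(t)g|\lesssim(1+\omega/t^3)^q,\qquad|tS'(t)g|+|t^2S''(t)g|\lesssim(1+\omega/t^3)^{q-1/3}.
\]
If $p+q<\frac13$, then $S(h)g\to g$ locally uniformly as $h\downarrow0$.
\end{lemma}

\begin{proof}
The identities follow from $\lambda\mathcal R(\lambda)g=g+L\mathcal R(\lambda)g$ and $\mathcal R(\lambda)1=1/\lambda$. By dilation we may take $t=1$. Then \eqref{eq:Rlarge} bounds $S$, $S'$ and $S''$ by $(1+\omega)^q$, and $S^{(j)}=\zeta^{-1}AS^{(j-1)}$ gains the factor $\zeta^{-1}$. Finally,
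\[
S(h)g-g=\frac1{2\pi i}\int_{\Gamma/h} e^{\lambda h}\lambda^{-1}L\mathcal R(\lambda)g\,d\lambda,
\]
which is locally $O(h^{1-3p-3q})$.
\end{proof}

Fix $0<\eta\le1/100$. We measure a function near the frequency $h^3$, modulo constants, by
\[
m_h=(\omega/h^3)^\eta+(h^3/\omega)^\eta,\qquad[g]_h=\inf_{b\in\mathbb R}\norm{(g-b)/m_h}_\infty .
\]
Then $[g]_s\le\max(s/h,h/s)^{3\eta}[g]_h$, and Lemma~\ref{lem:S} yields
\begin{align}
|hS'(h)g|+|h^2S''(h)g|&\lesssim(1+\omega/h^3)^{\eta-1/3}[g]_h,\label{eq:Sa}\\
|hAS'(h)g|&\lesssim\min\{\zeta/h,(h/\zeta)^{1-3\eta}\}[g]_h,\label{eq:Sb}\\
|(S(h)-1)g|&\lesssim(h^3/\omega)^\eta[g]_h .\label{eq:Sc}
\end{align}
For \eqref{eq:Sb}, use $AS'=\zeta S''$, or apply $A$ to \eqref{eq:Sa}. For \eqref{eq:Sc}, integrate \eqref{eq:Sa} over $(0,h)$.

\subsection{The Duhamel operator}

Define
\[
(\T g)(t)=\int_0^tS'(s)g(t-s)\,ds .
\]
Functions of time are taken strongly measurable in each $L^\infty(I)$. A function bounded by a multiple of $m_1$ is then strongly measurable for the weight $m_1^2$, so this is a Bochner integral in a weighted space.

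\begin{lemma}\label{lem:Duhamel}
Suppose that $|u_0|\lesssim m_1$ and that $|g(t)|\lesssim t^{-1/4}m_1$ on $(0,T]$. Then $S(t)u_0+\T g$ is an integral solution of $\zeta\partial_tu=A(u+g)$ with initial value $u_0$. Every integral solution with this initial value and $|u(t)|\lesssim t^{-1/4}m_1$ coincides with it.
\end{lemma}

\begin{proof}
If $|g|\le m_1$, then \eqref{eq:Sa} gives $|S'(s)g|\lesssim_Ts^{-1/4-3\eta}\omega^{-1/4}$. The operator $A$ preserves this bound. Therefore $S(t)g=g+\int_0^tS'(s)g\,ds$ and $S'(t)g=Lg+\int_0^tLS'(s)g\,ds$. Fubini's theorem proves the first assertion.

The difference $z$ of the two solutions satisfies $z=\zeta^{-1}\int_0^tAz\,ds$ and $|z|\lesssim t^{-1/4}(\omega^{-1/4}+\omega^\eta)$. Using the equation twice gives $|z|\lesssim t^{-1/4}\min(\omega^{-1/4},\omega^{-7/12})$. Hence $z\in L^2(0,T;H)$, and by \eqref{eq:coercive}
\[
\big\|\zeta^{1/2}z(t)\big\|_H^2=2\int_0^t\langle Az,z\rangle_H\,ds\le0 .\qedhere
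\]
\end{proof}

The next lemma adapts the weighted H\"older estimates for analytic semigroups \cite[Section~4.3]{Lunardi}. The new point is that increments over a time $h$ are measured near the frequency $h^3$. This lets us treat forces with no regularity in time.

Fix $c\in[\frac12,1)$ and $\kappa\ge0$ with $\kappa+3\eta<1$. Let $\rho>0$ and $\psi\ge0$ satisfy
\[
\frac st\le\frac{\rho(s)}{\rho(t)}\le\Big(\frac ts\Big)^\kappa\quad(s\le t),\qquad
\psi(s)\le\max\Big(\frac sh,\frac hs\Big)^\eta\psi(h),\qquad\int_0^\infty\psi(h)\frac{dh}h\le1 .
\]
Put $\theta(t,h)=(h/t)^c+\psi(h)$. Then
\begin{equation}\label{eq:theta}
\theta(t,s)\le\max\{(s/h)^c,(h/s)^\eta\}\,\theta(t,h),\qquad\int_0^t\theta(t,s)\frac{ds}s\lesssim1 .
\end{equation}
The norms $\norm z_{\X_\rho}$ and $\norm g_{\Y_\rho}$ are the least constants $N$ such that, for $t>0$ and $0<h\le t/2$,
\begin{align*}
\X_\rho:&\quad|z(t)|\le N\rho(t),&&|z(t)-z(t-h)|\le N\rho(t)\theta(t,h)\big(1+(h^3/\omega)^\eta\big),\\
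\Y_\rho:&\quad|g(t)|\le N\rho(t)(1+\omega/t^3)^\eta,&&[g(t)-g(t-h)]_h\le N\rho(t)\theta(t,h).
\end{align*}

\begin{lemma}[Maximal regularity]\label{lem:maxreg}
We have $\norm{\T g}_{\X_\rho}\lesssim\norm g_{\Y_\rho}$, and
\begin{equation}\label{eq:Tt}
|A(\T g+g)(t)|\lesssim\rho(t)\theta(t,\zeta)\norm g_{\Y_\rho}\qquad(\zeta\le t).
\end{equation}
The constants depend only on $c,\kappa,\eta$.
\end{lemma}

\begin{proof}
Let $\norm g_{\Y_\rho}=1$ and $d(t,s)=g(t-s)-g(t)$. For all $0<s<t$,
\[
[d(t,s)]_s\lesssim\rho(t)\theta(t,s)(1-s/t)^{-\kappa-3\eta}.
\]
For $s>t/2$ this follows from the size bound on $g$. The last factor is bounded for $s\le t/2$ and has bounded mean on $(t/2,t)$. It affects only the constants below, and we omit it. We have
\begin{equation}\label{eq:Tsplit}
\T g(t)=(S(t)-1)g(t)+\int_0^tS'(s)d(t,s)\,ds .
\end{equation}
The integral is $O(\rho(t))$ by \eqref{eq:Sa} and \eqref{eq:theta}. So is the first term, by Lemma~\ref{lem:S} for $\omega\le t^3$ and by \eqref{eq:Sc} for $\omega\ge t^3$. Applying $A$ to \eqref{eq:Tsplit} and using \eqref{eq:Sb}, \eqref{eq:theta} and $AS=\zeta S'$ gives \eqref{eq:Tt}.

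For the increments, let $t'=t-h\ge t/2$. Then \eqref{eq:Tsplit} gives
\begin{align*}
\T g(t)-\T g(t')={}&\int_0^{t'}[S'(s+h)-S'(s)]\,d(t',s)\,ds+\int_0^hS'(s)d(t,s)\,ds\\
&+[S(t)-S(t')]g(t')-(S(h)-1)d(t,h).
\end{align*}
The third term is $O(\rho(t)h/t)$. The fourth is $O(\rho(t)\theta(t,h)(h^3/\omega)^\eta)$ by \eqref{eq:Sc}. In the integrals, we use the bound for $S''$ when $s\ge h$. When $s\le h$, we estimate $S'(s+h)$ and $S'(s)$ separately. By \eqref{eq:Sa} and \eqref{eq:theta}, the integrals are at most a constant times $\rho(t)\theta(t,h)$ times
\[
\int_h^\infty\frac h{s^2}\Big(\frac sh\Big)^cds
+\int_0^h\Big[\frac1h\Big(\frac hs\Big)^{3\eta}+\frac1s\Big(\frac{s^3}\omega\Big)^\eta\Big]\Big(\frac hs\Big)^\eta ds
\lesssim1+\Big(\frac{h^3}\omega\Big)^\eta .\qedhere
\]
\end{proof}

\section{Global contraction and proof of the stability theorems}\label{sec:contraction}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:large}]
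We treat both theorems together. In the first we put $\alpha\equiv1$, and in the second $\phi=0$. Fix $\eta=1/100$, $c=1/2$ and $\kappa=\eta$, and assume $0<\eps\le\eta/8$.

\smallskip\noindent\textbf{Step 1: the force.}
Choose a nearly optimal splitting $\Theta=\Theta_1+\Theta_2$ in the definition of $\norm\phi_\F$. Put
\[
w_i=\Psi(D)^{-1}\Big(\Theta_i+\int_1^\omega\Theta_i\frac{dr}r\Big),\qquad w=w_1+w_2 .
\]
Then $Aw=\Theta$ and $|w|\lesssim\eps$. Let $c_j=\sup_t\norm{\Theta_2(t)}_{L^\infty(2^j,2^{j+1})}$. Take for $\psi$ a small fixed multiple of
\[
\eps^{-1}\sum_jc_j\min(2^j/h^3,h^3/2^j)^{\eta/3},
\]
which is a frequency envelope in the sense of \cite{Tao}. It satisfies the conditions of Lemma~\ref{lem:maxreg}. Moving the lower limit of integration from $1$ to $h^3$ changes $w_2(t)$ by a constant, and $|\Theta_2|+|\int_{h^3}^\omega\Theta_2\,dr/r|\lesssim\eps\psi(h)m_h$. Hence $[w_2(t)]_h\lesssim\eps\psi(h)$. As $w_1$ does not depend on time, $\norm w_{\Y_1}\lesssim\eps$.

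\smallskip\noindent\textbf{Step 2: the equation and its linear part.}
Let $a(\tau)=\alpha(\tau^3)$, so that $d\tau=a^2dt$. This is the time change used in \cite{Wang}, except that here $a$ is prescribed by the data. Since $(s/\tau)^{3\eps}\le a(s)/a(\tau)\le(\tau/s)^{3\eps}$ for $s\le\tau$, it maps $[0,\infty)$ onto itself, and $\rho=a$ is an allowed weight. By \eqref{eq:N} and $A1=0$, the equation becomes
\begin{equation}\label{eq:u}
\zeta\partial_\tau u=A\big(u+a\M(v)+w\big),\qquad v:=u/a-1 .
\end{equation}
The assumptions give $|u_0-a(\tau)|\lesssim\eps a(\tau)\max(\omega/\tau^3,\tau^3/\omega)^{\eta/4}$. With $W=(1+\omega/\tau^3)^{\eta/4}$, Lemma~\ref{lem:S} yields
\[
|S(\tau)u_0-a(\tau)|\lesssim\eps a(\tau)W,\qquad|\tau S'(\tau)u_0|\lesssim\eps a(\tau).
\]

\smallskip\noindent\textbf{Step 3: the nonlinear estimate.}
Write $u=S(\tau)u_0+z$ and $G(z)=a\M(v)$. Suppose that $\norm z_{\X_a}\le\bar\eps$, where $\eps\le\bar\eps\le1$. Since $|\tau a'|\le3\eps a$,
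\[
|v|\lesssim\bar\eps W,\qquad|v(\tau)-v(\tau-h)|\lesssim\bar\eps\,\theta(\tau,h)\big(W+(h^3/\omega)^\eta\big).
\]
We have $W^3\le(1+\omega/\tau^3)^\eta$, and $W^2(W+(h^3/\omega)^\eta)\lesssim m_h$ for $h\le\tau$. Every term of $\M$ contains at least two factors $v$. Taking increments one factor at a time and using \eqref{eq:weighted}, we obtain, for $z,z'$ in this ball,
\begin{equation}\label{eq:G}
\norm{G(z)}_{\Y_a}\lesssim\bar\eps^2,\qquad\norm{G(z)-G(z')}_{\Y_a}\lesssim\bar\eps\norm{z-z'}_{\X_a}.
\end{equation}
By Lemma~\ref{lem:maxreg}, $z\mapsto\T(G(z)+w)$ is a contraction of the ball of radius $\bar\eps=C\eps$, if $C$ is large and $\eps_0$ is small. By Lemma~\ref{lem:Duhamel}, the fixed point gives an integral solution of \eqref{eq:u}, and hence of \eqref{eq:PDE}.

\smallskip\noindent\textbf{Step 4: the pointwise bound.}
For $\omega\le\tau^3$ we already have $|u/a-1|\lesssim\eps$. For $\omega\ge\tau^3$, integrating \eqref{eq:u} gives
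\begin{equation}\label{eq:high}
|u(\tau)-u_0|\lesssim\frac\eps\zeta\int_0^\tau a(s)(1+\omega/s^3)^\eta\,ds
\lesssim\eps a(\tau)(\tau^3/\omega)^{1/3-\eta}\le\eps\alpha(\omega).
\end{equation}
This proves $|f/\bar f-1|\le C\eps$. When $\alpha\equiv1$, it is \eqref{eq:main}.

\smallskip\noindent\textbf{Step 5: uniqueness.}
Let $u,\tilde u$ be two solutions with $|f/\bar f-1|\le\eps_1$, where $\eps\le\eps_1$. No regularity in time is assumed, so we use a weight in frequency instead, in the spirit of \cite{DPG}. Both solutions satisfy $|v|\lesssim\eps_1W$, and therefore \eqref{eq:high} with $\eps_1$ in place of $\eps$.

Let $\gamma=\eta/2$. Then $\omega^\gamma|u-\tilde u|\lesssim a(\tau)\tau^{3\gamma}$, so $N=\sup_{\tau\le T}\norm{\omega^\gamma(u-\tilde u)}_\infty$ is finite. Lemma~\ref{lem:Duhamel} gives $u-\tilde u=\T g$ with $g=a(\M(v)-\M(\tilde v))$. By \eqref{eq:weighted},
\[
|g(\tau)|\lesssim\eps_1N\omega^{-\gamma}W^2\lesssim\eps_1N(\omega^{-\gamma}+\tau^{-3\gamma}).
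\]
Now \eqref{eq:Sa} implies
\[
|\T g(\tau)|\lesssim\eps_1N\int_0^\tau(1+\omega/s^3)^{\eta-1/3}\big(s^{-3\gamma}+(\tau-s)^{-3\gamma}\big)\frac{ds}s
\lesssim\eps_1N\omega^{-\gamma}.
\]
So $N=0$ if $\eps_1$ is small. Finally, we decrease $\eps_0$ so that $C\eps_0\le\eps_1$.
\end{proof}

\section{Convergence under time-independent forcing, and the range of \texorpdfstring{$\delta$}{delta}}\label{sec:convergence}

In this section $\alpha\equiv1$, and $\phi$ and $w$ do not depend on time. Given $0<\delta<\frac13$, take $\psi=0$, $\kappa=3\delta$, $\max(\frac12,3\delta)\le c<1$, and $\eta$ with $\kappa+3\eta<1$. Constants may depend on $\delta$.

\begin{lemma}\label{lem:compare}
Let $u_*$ be any function of $\omega$ with $\norm{u_*-1}_\infty+\norm{u_0-1}_\infty+\norm\phi_\F\le\eps_\delta$. Put
\[
F(t)=S(t)(u_0-u_*)+(S(t)-1)(\N(u_*)+w).
\]
If $|F|+|t\partial_tF|\le N\rho(t)$ for an allowed weight $\rho$, then $z=u-u_*$ satisfies
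\[
|z|\lesssim N\rho(t),\qquad|\Q(u)+\Theta|\lesssim N\rho(t)(\zeta/t)^c\quad(\zeta\le t).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:N} and Lemma~\ref{lem:Duhamel}, the equation for $z$ is
\[
z=F+\T G(z),\qquad G(z)=\M(u_*-1+z)-\M(u_*-1).
\]
We have $\norm F_{\X_1}\lesssim\eps_\delta$ and $\norm F_{\X_\rho}\lesssim N$. On a ball of radius $C\eps_\delta$ in $\X_1$, the argument for \eqref{eq:G} shows that the right side is a contraction, and that $\norm{G(z)}_{\Y_\rho}\lesssim\eps_\delta\norm z_{\X_\rho}$.

The iterates starting from $0$ therefore stay $O(N)$ in $\X_\rho$ and converge in $\X_1$. By uniqueness in Theorem~\ref{thm:main}, the limit is $u-u_*$. The second estimate follows from $\Q(u)+\Theta=\zeta\partial_tF+A(\T G+G)$ and \eqref{eq:Tt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Let $u_*=f_*/f_M$. By Lemma~\ref{lem:N}, $\N(u_*)+w$ is constant, so $F=S(t)z_0$. Suppose that $|z_0|\le\varrho$, where $\varrho>0$ is nonincreasing and $\omega^\delta\varrho$ is nondecreasing. Then $|z_0|\le\varrho(t^3)((t^3/\omega)^\delta+1)$. By Lemma~\ref{lem:S}, we may apply Lemma~\ref{lem:compare} with $\rho(t)=\varrho(t^3)$ and $N\lesssim1$. Since $|\Q(u)-\Q(u_*)|\lesssim\norm z_\infty$, we get
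\begin{equation}\label{eq:env}
\norm{z(t)}_\infty\lesssim\varrho(t^3),\qquad|z(t)-z_0|\lesssim\frac t\zeta\,\varrho(t^3).
\end{equation}
Take $\varrho=\omega^{-\delta}\norm{\omega^\delta z_0}_\infty$. The first bound for $\omega\le t^3$ and the second for $\omega\ge t^3$ give \eqref{eq:rate}. If $|z_0|\sim\omega^{-\delta}$ at infinity, the second bound gives $|z(t)|\gtrsim t^{-3\delta}$ for $\omega\sim Kt^3$, with $K$ large and fixed.

Next take $\varrho(\omega)=\esssup_r|z_0(r)|\min(1,r/\omega)^\delta$. If $z_0\to0$ at infinity, so does $\varrho$, and $\norm{z(t)}_\infty\to0$. Conversely, the second bound in \eqref{eq:env} shows that $\norm{z(t)}_\infty\ge\limsup_{\omega\to\infty}|z_0|$ for every $t$.
\end{proof}

\begin{remark}\label{rem:rate}
By Lemma~\ref{lem:N}, $u_*=1+v$ is stationary exactly when $v+\M(v)+w$ is constant. For each small value of the constant, the contraction principle in $L^\infty$ gives one small solution. This extends the existence statement of \cite[Theorem~1.1]{CDG} to all time-independent forces that are small in $\F$.

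In the setting of \cite[Theorem~1.5]{Wang}, $f(t)-f_*$ is bounded in $\Z_\delta$ and $z_0=O(\omega^{-\delta})$. For $\omega\le1$ we then have $|z(t,\omega)-z(t,0+)|\lesssim\min(t^{-3\delta},\omega^\delta)$. Together with \eqref{eq:rate}, this gives
\[
\norm{f(t)-f_*}_{\Z_\theta}=O\big(t^{-3(\delta-\theta)}\big),\qquad0<\theta<\delta .
\]
The lower bound at $\omega\sim Kt^3$ shows that this exponent is optimal. The exponent in \cite{Wang} is $\beta\min\{1,2(\delta-\theta)/\delta\}$ with $\beta<3\delta/2$, which is strictly smaller.
\end{remark}

To control low frequencies, put $|u|_\delta=\inf_{b\in\mathbb R}\norm{\omega^{-\delta}(u-b)}_\infty$.

\begin{lemma}\label{lem:static}
If $\norm{u-1}_\infty\lesssim\eps_\delta$, then $|u|_\delta\sim|\N(u)|_\delta\sim\norm{\omega^{-\delta}\Q(u)}_\infty$.
\end{lemma}

\begin{proof}
The second equivalence follows from $\Q=A\N$ and Lemma~\ref{lem:N}(i), with the primitive $\int_0^\omega\Q\,dr/r$. For the first, write
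\[
\N(b+v)=\tfrac13b^3+b^2v+\M_b(v),\qquad\M_b(v)=3b\,\N(1,v,v)+\N(v).
\]
For $b$ near $1$ and small $v$, the second condition in \eqref{eq:moments} gives
\[
\big\|\omega^{-\delta}\M_b(v)\big\|_\infty\lesssim\big\|\omega^{-\delta/2}v\big\|_\infty^2\le\norm v_\infty\big\|\omega^{-\delta}v\big\|_\infty .
\]
With $b=u(0+)$, this proves $|\N(u)|_\delta\lesssim|u|_\delta$.

Conversely, suppose that $|\N(u)-b^3/3|\le N\omega^\delta$. Then $b=1+O(\eps_\delta)$, and $u-b$ is the fixed point of $v\mapsto b^{-2}(\N(u)-b^3/3-\M_b(v))$. This map contracts a ball of radius $C\eps_\delta$ in $L^\infty$ and preserves its closed subset $\{|v|\le2N\omega^\delta\}$. Hence $|u-b|\le2N\omega^\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
For (i), apply Lemma~\ref{lem:compare} with $u_*=1$ and $\rho=1$. It gives $|\Q(u)|\lesssim\eps(\zeta/t)^{3\delta}$ for $\zeta\le t$. The same bound holds for $\zeta\ge t$, because $|\Q(u)|\lesssim\eps$. Now use Lemma~\ref{lem:static}.

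For (ii), let $N=\norm{f_0-f_M}_{\Z_\delta}$, so that $\eps+|u_0|_\delta\lesssim N$. Take $u_*=u_0$, which gives $F=(S(t)-1)\N(u_0)$. Lemma~\ref{lem:static} and Lemma~\ref{lem:S} with $(p,q)=(0,\delta)$ give $|t\partial_tF|\lesssim Nt^{3\delta}$. Integration from $0$ gives $|F|\lesssim Nt^{3\delta}$.

Lemma~\ref{lem:compare} with $\rho=t^{3\delta}$ now yields $|\Q(u)|\lesssim N\omega^\delta$ for $\zeta\le t$, and $|u-u_0|\lesssim Nt^{3\delta}$. For $\zeta\ge t$, the latter implies $|\Q(u)|\le|\Q(u_0)|+CNt^{3\delta}\lesssim N\omega^\delta$. So $|u(t)|_\delta\lesssim N$ by Lemma~\ref{lem:static}. At high frequencies, use \eqref{eq:rate} with the constant $u_*=u_0(\infty)$. Together with \eqref{eq:main}, this proves (ii).

Finally, suppose that the estimate in (ii) held near $f_M$ for some $\delta>\frac13$. Take $u_0=1+\eps g$ with $g=\mathbf1_{(0,1)}$. By \eqref{eq:G}, $u=1+\eps S(t)g+O(\eps^2)$ uniformly. Letting $\eps\to0$, we find $b(t)$ with $|S(t)g-b(t)|\lesssim\omega^{\delta'}$ uniformly in $t$, where $\delta'=\min(\delta,1)$. Then $|S'(t)g|\lesssim\omega^{\delta'-1/3}$, so $b(t)=1$ for all $t$. But Lemma~\ref{lem:S} with $(p,q)=(\frac14,0)$ gives $\norm{S(t)g}_\infty\lesssim t^{-3/4}$, a contradiction.
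\end{proof}

\section{Non-isotropic perturbations}\label{sec:3D}

We examine the first spherical harmonic, which carries momentum. Its symbol vanishes at the exponent of $\nabla f_M\sim|\bk|^{-10/3}$, as Galilean invariance suggests. We show that its winding number on a line near the KZ exponent is one. This produces a linear functional that grows exponentially in time.

\begin{proof}[Proof of Theorem~\ref{thm:3D}]
Let $U=\sup_t\norm{f(t)/f_M-1}_\infty$. We may assume $U\le1$.

\smallskip\noindent\textbf{Step 1: the first harmonic.}
Fix a unit vector $\mathbf e$ and put
\[
V(t,\omega)=\frac{3\sqrt\omega}{4\pi}\int_{S^2}\Big(\frac f{f_M}-1\Big)(t,\sqrt\omega\,\mathbf n)\,(\mathbf n\cdot\mathbf e)\,d\mathbf n .
\]
Then $|V|\lesssim U\omega^{1/2}$, and the corresponding component of $f-f_M$ is $(\bk\cdot\mathbf e)\,\omega^{-13/6}V$. The linearization of \eqref{eq:3D} commutes with rotations. The remaining terms have radial majorants, so they are $O(U^2\omega^{-3/2})$ by \eqref{eq:nu}. Hence
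\begin{equation}\label{eq:V}
\zeta\partial_tV=A_1V+O(U^2\omega^{1/2}),
\end{equation}
where, as in \eqref{eq:Phi}, $A_1$ has the symbol
\begin{equation}\label{eq:Phi1}
\Phi_1(s)=\int\sum_{i\le3}\sum_{j\le4}\varsigma_j\frac{\langle\bk_i\cdot\bk_j\rangle}{\omega_i}\Big(\frac{\omega_i}{\omega_j}\Big)^s\,d\nu,
\qquad|\re s-\tfrac12|<\tfrac16 .
\end{equation}
Here $\langle\cdot\rangle$ is the average over directions, for fixed moduli, with weight $\delta(\bk_1+\bk_2-\bk_3-\bk_4)$.

To compute it, introduce $\mathbf p=\bk_1+\bk_2=\bk_3+\bk_4$. Each pair contributes a density proportional to $1/|\mathbf p|$ on the range allowed by the triangle inequality. The two ranges are nested. So $|\mathbf p|$ is uniformly distributed on the shorter one, which belongs to the pair containing the smallest modulus. The same holds for $|\bk_1-\bk_3|=|\bk_4-\bk_2|$. Taking mean squares gives
\[
\langle\bk_1\cdot\bk_2\rangle=-\tfrac13\omega_{\min},\qquad
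\langle\bk_1\cdot\bk_3\rangle=\min(\omega_1,\omega_3)-\tfrac23\omega_{\min}.
\]
These averages are polynomials in $(x,y)$ on each sector, and $\sum_j\varsigma_j\bk_j=0$. Step 3 of the proof of Proposition~\ref{prop:symbol} therefore shows that the continuation of \eqref{eq:Phi1} satisfies $\Phi_1(0)=0$.

\smallskip\noindent\textbf{Step 2: the kernel.}
Since $\int_0^{\omega}q\,dq/(2\sqrt q)=\omega^{3/2}/3$, we have $A_1V(1)=-\fa V(1)+\int K_1(r)r^{-13/6}V(r)\,dr$, where
\[
K_1(r)=\int_0^{\min(1,r)}\big[-qK_q'+(\min(1,r)-2q)K_q''\big]\frac{dq}{2\sqrt q}.
\]
We expand \eqref{eq:Kq} as before. For $r<1$, the terms of order $n$ carry the weight $r-3q$ if $n$ is even and $r-q$ if $n$ is odd. The quadratic part at $r>1$ is $r^{1/6}$ times its value at $1/r$. For $0<r<1$, the result is
\begin{align*}
k^1_-(r):=r^{-7/6}K_1(r)&=-\tfrac13b_-r^{1/3}+\sum_{n\ge1}\big[e_n'r^{n+1/6}-(g_n-\ell_n^-)r^{n+1/3}\big],\\
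k^1_+(r):=r^{7/6}K_1(1/r)&=\tfrac{27}2r^{7/6}-8r^{4/3}+\sum_{n\ge0}\big[(e_n'-\ell_{n+1}^+)r^{n+7/3}-g_nr^{n+5/2}\big],
\end{align*}
with the coefficients
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
&e_n'&g_n&\ell_n^-&\ell_n^+\\\hline
n\text{ odd}&8P_n+(6-\frac2{3n+4})R_n&\frac13b_+\gamma_n&\frac{n+1}{2n+3}\ell_n&\frac n{2n+3}\ell_n\\
n\text{ even}&(6-\frac6{3n+4})R_n&\frac13b_-\gamma_n&\frac n{2n+3}\ell_n&\frac{n+1}{2n+3}\ell_n
\end{array}
\]
Thus the kernel has all moments in $(-\frac13,\frac76)$, and $\Phi_1(s)=-\fa+k_+^1[\frac1{\beta-s}]+k^1_-[\frac1{\beta+s}]$.

By \eqref{eq:coeff}, $e_n'-\ell_{n+1}^+\ge g_n+g_{n+1}$ for odd $n$, and $e_n'-\ell^+_{n+1}\ge3R_n$ for even $n$. Also $g_n\ge\ell_n^-$ and $g_0<3$. In each series, group the positive term of odd index $n$ with the negative terms of indices $n$ and $n+1$. This exhibits $k_+^1$ and $k_-^1+\frac13b_-r^{1/3}$ as sums of blocks. The first block of $k^1_+$ has surplus $\frac{11}2$.

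\smallskip\noindent\textbf{Step 3: the winding number.}
Let $s=\sigma+i\xi$ with $\frac5{12}\le\sigma\le\frac12$ and $\xi>0$. Formula \eqref{eq:Im} applies to $\Phi_1$ and gives
\begin{equation}\label{eq:Im1}
\frac1\xi\im\frac{\Phi_1(s)}s\ge\frac{33/7}{(\frac76-\sigma)^2+\xi^2}-\frac{b_-}{(\frac13+\sigma)^2+\xi^2}>0 .
\end{equation}
Next we show that
\[
2\Phi_1(\tfrac12)=k^1_+\Big[\frac1{\beta(\beta-\frac12)}\Big]-k^1_-\Big[\frac1{\beta(\beta+\frac12)}\Big]>0 .
\]
The first block of $k_+^1$ contributes more than $10.15$, and its other blocks contribute nonnegative amounts. The first term of $k^1_-$ contributes more than $2.09$. The bracket $n=1$ of $k_-^1$ is $16.2\,r^{7/6}-9.746\ldots r^{4/3}$ and subtracts less than $4.35$.

For $n\ge2$, discard the negative terms of $k_-^1$ and use $R_n\le R_2=\frac{13}{16}$. Since $(n+\frac16)(n+\frac23)\ge(n-\frac16)(n+\frac56)$,
\[
\sum_{n\ge2}\frac{6R_n}{(n+\frac16)(n+\frac23)}\le\frac{39}8\cdot\frac6{11}<2.66 .
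\]
For $T_n=P_n/(n+\frac16)$, the differences $T_n-T_{n+1}=\frac23P_n/((n+\frac16)(n+\frac56))$ decrease, and $T_2=\frac{42}{55}$. Therefore
\[
\sum_{n=3,5,\dots}\frac{8P_n}{(n+\frac16)(n+\frac23)}\le8\cdot\frac{23}{22}\cdot\frac32\cdot\frac{T_2}2<4.80 .
\]
Altogether, $2\Phi_1(\frac12)>10.15+2.09-4.35-2.66-4.80>0$.

Fix $\sigma_1\in(\frac5{12},\frac12)$ with $\Phi_1(\sigma_1)>0$. By \eqref{eq:Im1}, the function $(1-s)\Phi_1(s)/(\fa s)$ avoids $(-\infty,0]$ on the line $\re s=\sigma_1$. It tends to $1$ at both ends. So, in a thin strip about this line,
\[
\Phi_1(s)=\fa\,\frac s{1-s}\,e^{\Lambda(s)},
\]
with $\Lambda$ holomorphic and tending to $0$ at infinity.

\smallskip\noindent\textbf{Step 4: an eigenfunction of the adjoint.}
We solve the resulting difference equation by the Cauchy integral used in \cite{BZ,EMV1}. For $\sigma_1<\re s<\sigma_1+\frac13$, let
\[
Y(s)=\frac3{2i}\int_{\sigma_1+i\mathbb R}\Lambda(z)\big[\cot3\pi(z-s)-\cot3\pi(z-\sigma_1-\tfrac16)\big]\,dz .
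\]
Moving the contour slightly continues $Y$ to a neighborhood of the closed strip. The residue at $z=s$ gives $Y(s+\frac13)-Y(s)=\Lambda(s)$ on $\re s=\sigma_1$. The bracket decays exponentially once $\im z$ leaves the interval between $0$ and $\im s$. As $\Lambda\to0$, it follows that $Y(s)=o(|\im s|)$. Hence
\[
X(s)=\fa^{3s}\,\Gamma(3s)\,\Gamma(4-3s)\,e^{Y(s)}
\]
is holomorphic and exponentially decaying in the closed strip, and $X(s+\frac13)=\Phi_1(s)X(s)$.

Put $\varphi(\omega)=\int_{\sigma_1+i\mathbb R}X(s)\omega^{-s}ds$. This function is smooth and not identically zero. Shifting the contour by $\frac13$ gives
\[
A_1^*\varphi=\zeta\varphi,\qquad|\varphi|\lesssim\min(\omega^{-\sigma_1},\omega^{-\sigma_1-1/3}),
\]
where $A_1^*$ is the transpose with respect to $d\omega/\omega$. The operator $A_1^*$ preserves the bound $\omega^{-\sigma_1-1/3}$, so the equation gives $|\varphi|\lesssim\omega^{-\sigma_1-2/3}$. Since $\frac16<\sigma_1<\frac12$,
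\begin{equation}\label{eq:phi}
\int_0^\infty\omega^{1/2}(1+\zeta)|\varphi|\,\frac{d\omega}\omega<\infty .
\end{equation}

\smallskip\noindent\textbf{Step 5: conclusion.}
Let $m(t)=\int\zeta V(t)\varphi\,d\omega/\omega$. By \eqref{eq:V}, \eqref{eq:phi} and Fubini's theorem,
\[
|m|\lesssim U,\qquad m'=m+O(U^2).
\]
Thus $|m(0)|\lesssim e^{-T}U+U^2$, where $T=\log(1/\eps)$. Choose a real $\chi\in C_c^\infty(0,\infty)$ with $\int\omega^{5/6}\chi\varphi\,d\omega/\omega\ne0$, and let $v_0=\chi(\omega)\,\bk\cdot\mathbf e/|\bk|$. Then $|m(0)|=c_0\eps$ with $c_0>0$. So $c_0\eps\lesssim\eps U+U^2$, and therefore $U\ge c\sqrt\eps$.
\end{proof}

\end{document}
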